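\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\TT}{{\mathbb T^2}}
\newcommand{\Sp}{{\mathbb S^2}}
\newcommand{\E}{\mathbb E}
\newcommand{\ten}{\mathscr T}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\ee}{\mathbf e}
\newcommand{\nn}{\mathbf n}
\newcommand{\jj}{\mathbf j}
\newcommand{\dd}{\mathfrak d}
\newcommand{\dr}{\mathsf b}
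\newcommand{\qv}{\mathsf c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\title[Singular points of the stochastic Ericksen--Leslie equation]{Finiteness of the singular set, energy quantization and uniqueness for the stochastic Ericksen--Leslie equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H15, 76A15, 35K55, 58E20}

\begin{document}

\begin{abstract}
De Bouard, Hocquet and Prohl constructed a global solution, with finitely many singular times, of the liquid crystal flow with colored noise on the two-dimensional torus. Under the same hypotheses, we prove that it has finitely many singular points in space-time. Each of them absorbs an integer multiple of $4\pi$ of energy, their number has an exponential tail, and the kinetic energy never concentrates. We also prove uniqueness among all finite energy solutions whose energy has no upward jump of size $4\pi$ or more. When the noise vanishes, the finiteness result answers a question of Lin and Wang in the periodic setting.
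\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
Let $T>0$ and $\TT=\mathbb R^2/\mathbb Z^2$. We consider a nematic liquid crystal with velocity $v$, pressure $\varpi$ and director $u:[0,T]\times\TT\to\Sp$, whose molecules are rotated by a spatially correlated Wiener process $W$:
\begin{equation}\label{SEL}\tag{SEL}
\left\{\begin{aligned}
&dv=\big(\Delta v-v\cdot\nabla v-\dv(\nabla u\odot\nabla u)-\nabla\varpi\big)\,dt,\qquad \dv v=0,\\
&du=\big(\Delta u+|\nabla u|^2u-v\cdot\nabla u\big)\,dt+u\times\circ\,dW .
\end{aligned}\right.
\end{equation}
Here $(\nabla u\odot\nabla u)_{\alpha\beta}=\partial_\alpha u\cdot\partial_\beta u$.

For the harmonic map flow from a surface, Struwe \cite{St} constructed a global solution with finitely many singular \emph{points}. The energy lost at these points is that of finitely many harmonic spheres \cite{Qi,DT}. For \eqref{SEL} with $W=0$, Lin, Lin and Wang \cite{LLW} (bounded domains) and Hong \cite{Hong} (the plane) constructed global solutions with finitely many singular \emph{times}. These are unique in their class \cite{LW1}, and solutions blowing up at prescribed points were built in \cite{LLWWZ}. Lin and Wang asked whether the global solution has only finitely many singularities \cite[Question 2.8(1)]{LW2}. We know of no earlier answer.

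The difficulty is that the fluid transports the elastic energy. The flux $v|\nabla u|^2$ is not controlled by the energy inequality, since $H^1\not\subset L^\infty$. A very small bubble could therefore travel along a path of infinite length just before blow-up, and leave a continuum of singular points.

In the stochastic case, de Bouard, Hocquet and Prohl \cite{BHP} obtained a global, probabilistically strong solution with finitely many singular times, building on \cite{Hoc}. They proved uniqueness when $v,\nabla u\in L^4_{t,x}$. Ginzburg--Landau approximations have since given local strong solutions \cite{BDR}, global weak martingale solutions \cite{DW}, and local strong solutions in dimension three with general Frank constants \cite{FGH}.

We show that bubbles cannot wander, and we deduce the full analogue of Struwe's picture for \eqref{SEL}. No hypothesis is added to those of \cite{BHP}. We also replace the $L^4$ condition for uniqueness by a condition on the energy alone. For the harmonic map flow, such criteria are due to Freire \cite{Fr} (nonincreasing energy), to Rupflin \cite{Ru} (energy of locally finite variation, with upward jumps smaller than one bubble) and, with noise, to Hocquet \cite{Hoc}.

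\medskip
\textbf{Organization of the paper.} The results are stated in Section \ref{s:results}, and Section \ref{s:strategy} outlines the main proof. Section \ref{s:uniq} proves a quantization inequality and derives uniqueness from it. Section \ref{s:apriori} contains the energy balances, and Section \ref{s:cluster} the elliptic estimates near a cluster of bubbles. The energy flux is controlled in Section \ref{s:boot}, and the main theorem is proved in Section \ref{s:conv}. The It\^o computations are in Appendix \ref{s:app}.

\subsection{Notation}
We write $B(x,\lambda)$ for a ball, or $B_\lambda$ if the center is understood, and $A_\lambda=B_{2\lambda}\setminus B_\lambda$. Radii are small, so that balls are Euclidean. We fix a smooth radial nonincreasing $\chi$, equal to $1$ on $B_1$ and to $0$ outside $B_2$, and put $\chi_\lambda=\chi(\cdot/\lambda)$. For a density $g$, we let $g(A)=\int_Ag\,dx$. The norm of $L^p(\TT)$ is $\|\cdot\|_p$, $\Gamma=\frac1{2\pi}\log|\cdot|$, and $\mathbb N=\{0,1,\dots\}$.

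To a pair $(v,u)$ we associate
\begin{gather*}
G=(\nabla u,v),\qquad e=\tfrac12|\nabla u|^2,\qquad \ee=\tfrac12|G|^2,\qquad E=\ee(\TT),\qquad S=\nabla u\odot\nabla u-e\,\mathrm{Id},\\
\nn=|\nabla u|^2u,\qquad \ten=\Delta u+\nn,\qquad \DD=|\ten|^2+|\nabla v|^2,\qquad D=1+\DD(\TT).
\end{gather*}
The tension $\ten$ is orthogonal to $u$. Unless otherwise stated, constants in $\lesssim$ and $O(\cdot)$ depend only on the noise and on an upper bound $E_*$ for $E$.

If $\xi$ is a real It\^o process, $\dr(\xi)$ denotes its drift and $\qv(\xi)=d\langle\xi\rangle/dt$.

\subsection{Assumption on the noise and main results}\label{s:results}
We fix a filtered probability space with the usual conditions, a divergence-free $v_0\in L^2$, and $u_0\in H^1(\TT;\Sp)$. The noise is that of \cite{BHP}.

\begin{assumption}\label{ass}
$W=\sum_l\psi_l\mathbf B_l$, where the $\mathbf B_l$ are independent Brownian motions in $\mathbb R^3$, and the real functions $\psi_l$ satisfy $\sum_l\|\psi_l\|_{H^1}^2<\infty$.
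\end{assumption}

We set $Q=\sum_l|\nabla\psi_l|^2\in L^1(\TT)$ and $C_\psi=Q(\TT)$. The It\^o form of the second equation is
\begin{equation}\label{ito}
du=\Big(\ten-v\cdot\nabla u-\sum\nolimits_l\psi_l^2u\Big)dt+u\times dW .
\end{equation}

\begin{definition}
A \emph{finite energy solution} is a progressively measurable pair $(v,u)$ such that, almost surely, $|u|=1$, the path $(v,u):[0,T]\to L^2\times H^1$ is weakly continuous, $\int_0^TD\,dt<\infty$, and \eqref{SEL} holds in distributions, the second equation being read as \eqref{ito}.
\end{definition}

\begin{theorem}[Uniqueness]\label{t:uniq}
There is at most one finite energy solution starting from $(v_0,u_0)$ such that, almost surely,
\begin{equation}\label{jump}
\limsup_{t'\downarrow t}E(t')<E(t)+4\pi\qquad\text{for all }t\in[0,T).
\end{equation}
\end{theorem}

We use the following existence result \cite[Theorem 1.2]{BHP}. There are a solution of \eqref{SEL} on $[0,T]$ starting from $(v_0,u_0)$, and stopping times $0=\tau_0<\dots<\tau_J=T$ with $J<\infty$ a.s., such that
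\[
(v,u)\in C(I;L^2\times H^1)\cap L^2(I;H^1\times H^2)\quad\text{for all compact }I\subset[\tau_j,\tau_{j+1}).
\]
If $0<\tau_j<T$, then $\inf_{\lambda>0}\limsup_{t\uparrow\tau_j}\sup_x\int_{B(x,\lambda)}\ee(t)>0$. We call $(v,u)$ the \emph{Struwe solution}.

\begin{theorem}[Structure of the singular set]\label{t:main}
Let $(v,u)$ be the Struwe solution, under Assumption \ref{ass}. Almost surely, there are a \emph{finite} set $\mathfrak S\subset\{\tau_1,\dots,\tau_J\}\times\TT$ and integers $k(t,x)\ge1$, $(t,x)\in\mathfrak S$, with the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} $v\in C([0,T];L^2)$ and, for every $t\in(0,T]$, in the sense of measures,
\[
e(t')\,dx\ \rightharpoonup\ e(t)\,dx+4\pi\sum_{x:\,(t,x)\in\mathfrak S}k(t,x)\,\delta_x\qquad\text{as }t'\uparrow t .
\]
The sum is nonempty if $t=\tau_j<T$.
\item\label{P2} $u\in C(I;H^1(B))\cap L^2(I;H^2(B))$ for every compact interval $I\subset[0,T]$ and every ball $B$ such that $I\times\overline B$ does not meet $\mathfrak S$.
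\item\label{P3} Let $N(t)$ be the sum of $k$ over $\mathfrak S\cap([0,t]\times\TT)$. For all $t\in[0,T]$,
\[
E(t)+\int_0^t\!\!\int_\TT\DD+4\pi N(t)=E(0)+C_\psi t+M(t),
\]
where $M(t)=\sum_l\int_0^t\big(\int_\TT\psi_l\,u\times\ten\big)\cdot d\mathbf B_l$.
\end{enumerate}
In addition:
\begin{enumerate}[label=\textup{(P\arabic*)},start=4]
\item\label{P4} For $a>0$, $\ \mathbb P\big(4\pi N(T)\ge E(0)+C_\psi T+a\big)\le\exp(-8\pi^2a/C_\psi)$. If $C_\psi=0$, then $4\pi N(T)\le E(0)$.
\item\label{P5} $(v,u)$ is the unique finite energy solution starting from $(v_0,u_0)$ that satisfies \eqref{jump}.
\end{enumerate}
\end{theorem}

\begin{remark}
To our knowledge both theorems are new even for $W=0$. We treat only the torus, whereas the question in \cite{LW2} is stated for bounded domains. The constant $4\pi$ in \eqref{jump} is the energy of one bubble. For the harmonic map flow on a disc, emitting one bubble destroys uniqueness \cite{To1,BDH}. We do not construct such an example on the torus.
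\end{remark}

\subsection{Strategy of the proof of Theorem \ref{t:main}}\label{s:strategy}

\step{Step 1: Quantization.} If the stress $S$ is small, then $u$ covers most points of $\Sp$ the same number of times, so that the energy is close to $4\pi\mathbb N$. Consider a cluster of bubbles of size $s$, observed at a scale $r\gg s$. We subtract from $G$ its local mean, and show that the remaining energy $X_r$ is within $O(r^2D+s^2/r^2)$ of $4\pi\mathbb N$. It is essential that no logarithm appears here.

\step{Step 2: Bootstrap.} A cluster thus has almost no energy of its own to dissipate. We apply It\^o's formula to a truncation of $X_r-Cs^2/r^2$, and sum over about $L=|\log r|$ dyadic radii. The dissipation near a cluster then decays faster than $1/L$, whereas the failure of $H^1\subset L^\infty$ costs only $\sqrt L$. The error terms involve the speed of the bubbles, which is what we are estimating, and they can be absorbed. The points where $Q$ is too concentrated form a very thin set, near which we make all test functions constant.

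\step{Step 3: Convergence.} The energy flux being integrable, the energy measure has a limit at each singular time. We identify it along one sequence of times, using Step 1 again.

\section{Proof of uniqueness}\label{s:uniq}

\subsection{Main quantization inequality}
In this subsection, $u\in H^2(\TT;\Sp)$ and $e(\TT)\le E_*$. We recall three standard facts.

First, by $|\Delta u|^2=|\ten|^2+|\nabla u|^4$ and Ladyzhenskaya's inequality (see \cite{St}), there is an absolute $\eta_0\in(0,1)$ such that
\begin{equation}\label{epsreg}
e(B_\lambda)\le\eta_0\quad\Longrightarrow\quad\int_{B_{\lambda/2}}\big(|\nabla^2u|^2+|\nabla u|^4\big)\le C\int_{B_\lambda}\big(|\ten|^2+\lambda^{-2}e\big).
\end{equation}
Second, $S$ is symmetric and traceless, so $\dv S=\ten\cdot\nabla u$ is a Cauchy--Riemann system. The Cauchy kernel lies in $L^{2,\infty}$. Applying Cauchy's formula to $\chi_\lambda S$ gives
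\begin{equation}\label{hopf}
\|S\|_{L^{2,\infty}(B_\lambda)}\lesssim\|\ten\|_{L^2(B_{2\lambda})}+\lambda^{-1}e(A_\lambda),\qquad\|S\|_{L^{2,\infty}(\TT)}\lesssim1+\|\ten\|_2 .
\end{equation}
Third, the current $\jj=u\times\nabla u$ satisfies
\begin{equation}\label{current}
\dv\jj=u\times\ten,\qquad\nabla u=\jj\times u .
\end{equation}
In the identity $\int\chi_\lambda\nn=\int\chi_\lambda\ten+\int\nabla\chi_\lambda\cdot\nabla u$, write $\nabla u=\jj\times\bar u+\jj\times(u-\bar u)$, where $\bar u$ is the mean on $A_\lambda$. Then \eqref{current} and Poincar\'e's inequality give
\begin{equation}\label{mono}
\Big|\int\chi_\lambda\nn\Big|\lesssim\lambda\|\ten\|_2+e(A_\lambda).
\end{equation}

Quantitative quantization estimates for maps into $\Sp$ are due to Topping \cite{To2} and Waldron \cite{Wa1,Wa2}. We need a version that is localized both in the domain and in the target. Its proof adapts Allard's constancy argument for varifolds \cite{Al}.

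\begin{proposition}\label{p:quant}
Let $p\in\Sp$ and $\phi\in C^\infty(\TT;[0,1])$, with $|u-p|\le1$ on $\{0<\phi<1\}$. There is $k\in\mathbb N$ such that
\[
\Big|\int\phi\,e\,(1-u\cdot p)-4\pi k\Big|\lesssim\mathcal E:=\int|u-p|^2\big(\phi|S|+\phi|\ten|+|\nabla\phi||\nabla u|\big).
\]
\end{proposition}

\begin{proof}
Let $\sigma_1\ge\sigma_2$ be the singular values of $\nabla u$, and put $\mathfrak m(z)=\sum_{u(x)=z}\phi(x)$. This is an integer for a.e.\ $z$ with $|z-p|>1$. The area formula reads $\int_\Sp\mathfrak m g=\int\phi\,\sigma_1\sigma_2\,g(u)$.

The tensor $\mathbf T=\sum_\alpha\partial_\alpha u\otimes\partial_\alpha u$ on $T_u\Sp$ has eigenvalues $\sigma_1^2,\sigma_2^2$, and $\sigma_1^2-\sigma_2^2=\sqrt2|S|$. Hence $|\mathbf T-\sigma_1\sigma_2\mathrm{Id}|+|e-\sigma_1\sigma_2|\lesssim|S|$. For a smooth tangent field $Y$ on $\Sp$, we have $\int\nabla u\cdot\nabla(\phi Y(u))=-\int\phi\,\ten\cdot Y(u)$, that is,
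\begin{equation}\label{firstvar}
\int_\Sp\mathfrak m\,\dv Y=\int\phi\,(\sigma_1\sigma_2\mathrm{Id}-\mathbf T):\nabla Y(u)-\int(\phi\ten+\nabla\phi\cdot\nabla u)\cdot Y(u).
\end{equation}

Identify $\Sp\setminus\{p\}$ with the disc $B_2$ by Lambert's area-preserving chart centered at $-p$. The set $\{|z-p|>1\}$ becomes $B_{\sqrt3}$. By \eqref{firstvar}, $\nabla\mathfrak m=\dv\nu_1+\nu_2$ in $B_{3/2}$, for measures $\nu_1,\nu_2$ of mass $O(\mathcal E)$. With $\chi_*=\chi_{1/2}$, it follows that
\[
\chi_*\mathfrak m-\nabla\Gamma*(\mathfrak m\nabla\chi_*)=\nabla^2\Gamma*(\chi_*\nu_1)+\nabla\Gamma*(\chi_*\nu_2-\nu_1\nabla\chi_*).
\]
By mollification and the weak $(1,1)$ Calder\'on--Zygmund inequality, the left side is $O(\mathcal E)$ on at least half of $B_{1/4}$. Choose such a point $z_0$ with $k:=\mathfrak m(z_0)\in\mathbb N$. Then
\[
\Big|k-\int\mathfrak mh\Big|\lesssim\mathcal E,\qquad h:=\nabla\Gamma(z_0-\cdot)\cdot\nabla\chi_* .
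\]
The function $h$ has integral $1$, is supported in $\overline B_1$, and is smooth uniformly in $z_0$.

The function $g(z)=1-z\cdot p=\frac12|z-p|^2$ has integral $4\pi$ on $\Sp$. There is a field $Y$ with $\dv Y=g-4\pi h$ and $|Y|+|\nabla Y|\lesssim|z-p|^2$. Indeed, near $p$ the rotationally symmetric gradient field with divergence $g$ vanishes to third order. After cutting it off, the remainder has mean zero and compact support in the chart, so it is the divergence of a compactly supported field with uniform bounds. Now \eqref{firstvar} gives $|\int\mathfrak mg-4\pi\int\mathfrak mh|\lesssim\mathcal E$, and the area formula gives $|\int\phi\,e\,g(u)-\int\mathfrak mg|\lesssim\mathcal E$.
\end{proof}

We recover the following form of the energy identity of \cite{Qi,DT}.

\begin{corollary}\label{c:quant}
Let $u_n\in H^2(\TT;\Sp)$ have bounded energy. Assume that $\lambda_n(1+\|\ten_n\|_2)\to0$ and $e_n\big(B(x_n,4\lambda_n)\setminus B(x_n,\lambda_n/2)\big)\to0$. Then $\operatorname{dist}\big(e_n(B(x_n,\lambda_n)),4\pi\mathbb N\big)\to0$.
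\end{corollary}

\begin{proof}
By \eqref{epsreg}, the oscillation of $u_n$ on $A_{\lambda_n}$ tends to $0$. Apply Proposition \ref{p:quant} with $\phi=\chi_{\lambda_n}$ and with $p$ a value of $u_n$ on $A_{\lambda_n}$. Then $\mathcal E\to0$ by \eqref{hopf}, and $\int\phi\,e_nu_n\to0$ by \eqref{mono}.
\end{proof}

\begin{corollary}\label{c:coer}
Let $\gamma,\lambda>0$. If $\sup_xe(B(x,\lambda))\le4\pi-\gamma$, then
\[
\|\nabla u\|_4^4\le C(E_*,\gamma,\lambda)(1+\|\ten\|_2^2).
\]
\end{corollary}

\begin{proof}
By \eqref{epsreg}, it suffices to find $c>0$ such that all balls of radius $c/(1+\|\ten\|_2)$ have energy at most $\eta_0$. If there is none, there are $u_n,x_n$ with $e_n(B(x_n,\ell_n/n^2))>\eta_0$, where $\ell_n=1/(1+\|\ten_n\|_2)$. By the pigeonhole principle, some $\lambda_n\in[\ell_n/n^2,\ell_n/n]$ satisfy the hypotheses of Corollary \ref{c:quant}. This contradicts $\eta_0<e_n(B(x_n,\lambda_n))\le4\pi-\gamma$.
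\end{proof}

\subsection{Proof of Theorem \ref{t:uniq}}
Let $(v,u)$ be a finite energy solution satisfying \eqref{jump}. By \cite{ST}, in dimension two, an $H^1$ solution of $-\Delta u=\Omega\cdot\nabla u+f$ belongs to $W^{2,p}_{\rm loc}$ if $\Omega\in L^2$ is antisymmetric and $f\in L^p$, $1<p<2$. Take $\Omega^{ab}=u^a\nabla u^b-u^b\nabla u^a$ and $f=-\ten$. For a.e.\ $t$ we get $\nabla u(t)\in L^4$, and hence $u(t)\in H^2$.

Fix a path and any $t_0<T$. Weak continuity and \eqref{jump} give
\[
\limsup_{t\downarrow t_0}\tfrac12\|G(t)-G(t_0)\|_2^2<4\pi .
\]
So the hypothesis of Corollary \ref{c:coer} holds, with fixed $\gamma$ and $\lambda$, on some interval $[t_0,t_1]$ with $t_1>t_0$. With Ladyzhenskaya's inequality for $v$, this yields
\begin{equation}\label{L4}
G\in L^4([t_0,t_1]\times\TT).
\end{equation}

Let $(v',u')$ be a second such solution. As in \cite{LTX,BHP}, we compare the two in $H^{-1}\times L^2$. Put $f=u-u'$, $g=v-v'$ and $h=(-\Delta)^{-1}g$; note that $g$ has mean zero. It\^o's formula for $\|f\|_2^2$ holds on $[0,T]$, because $f\in L^2_tH^1$ and its drift lies in $L^2_tH^{-1}$. All noise terms cancel, so that almost surely
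\[
\tfrac12\tfrac d{dt}\|f\|_2^2=\int f\cdot(\ten-\ten'-v\cdot\nabla u+v'\cdot\nabla u').
\]
We can now argue pathwise. Let $[0,t_0]$ be the largest interval on which the solutions agree, and suppose $t_0<T$. Choose $t_1$ so that both satisfy \eqref{L4}, and set $\Xi=|G|+|G'|$. Testing the equation for $g$ with $h$, we find on $[t_0,t_1]$
\[
\tfrac12\tfrac d{dt}\big(\|f\|_2^2+\|\nabla h\|_2^2\big)+\|\nabla f\|_2^2+\|g\|_2^2\le C\int\Big[\Xi\,(|\nabla f|+|g|)(|f|+|\nabla h|)+\Xi^2|f|^2\Big].
\]
By the inequalities of Ladyzhenskaya and Young, the right side is at most
\[
\|\nabla f\|_2^2+\|g\|_2^2+C(1+\|\Xi\|_4^4)(\|f\|_2^2+\|\nabla h\|_2^2).
\]
Gronwall's lemma gives $f=g=0$ on $[t_0,t_1]$, a contradiction.\qed

\section{A priori estimates}\label{s:apriori}

From now on $(v,u)$ is the Struwe solution, and $[\tau,\tau')$ is one of the intervals $[\tau_j,\tau_{j+1})$, with $\tau_j=T$ for $j\ge J$. Put $\Sigma=S+v\otimes v$ and $P=(-\Delta)^{-1}\dv\dv\Sigma$, so that $\partial_tv=\Delta v-\dv\Sigma-\nabla P$. By \eqref{hopf} and the Sobolev and Calder\'on--Zygmund inequalities,
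\begin{equation}\label{press}
\|v\|_4^2+\|\Sigma\|_{L^{2,\infty}}\lesssim\sqrt D,\qquad\int_{B_\lambda}(|S|+|P|)|v|\le C_\kappa\lambda^{1-\kappa}D\quad(0<\kappa<1).
\end{equation}
The local energy balance is proved in Appendix \ref{s:app}.

\begin{proposition}\label{p:ito}
For Lipschitz $\zeta$, on $[\tau,\tau')$,
\[
d\int\zeta\ee=\Big[\int\zeta(Q-\DD)+\int\nabla\zeta\cdot\mathbf J\Big]dt-\sum_l\Big(\int\zeta\,\partial_\alpha\psi_l\,\jj_\alpha\Big)\cdot d\mathbf B_l,
\]
where $\mathbf J_\alpha=(\ee v+Sv+Pv)_\alpha-\partial_\alpha u\cdot\ten-\partial_\alpha v\cdot v$. In particular,
\[
\qv\Big(\int\zeta\ee\Big)\le2\,Q(\operatorname{supp}\zeta)\int\zeta^2e .
\]
\end{proposition}

\subsection{Global estimates}
Taking $\zeta=1$, and using \eqref{current} and Poincar\'e's inequality for $\psi_l$, we get on $[\tau,\tau')$
\begin{equation}\label{global}
dE=\big(C_\psi-\DD(\TT)\big)dt+dM,\qquad d\langle M\rangle\le\frac{C_\psi}{4\pi^2}\|\ten\|_2^2\,dt .
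\end{equation}
Recall that a continuous local martingale $M$ starting from $0$ satisfies
\begin{equation}\label{expo}
\mathbb P\Big(\sup_t\big(M-\tfrac\alpha2\langle M\rangle\big)\ge a\Big)\le\exp(-\alpha a),\qquad\alpha,a>0 .
\end{equation}

\begin{proposition}\label{p:global}
The Struwe solution is a finite energy solution, and $v\in C([0,T];L^2)$ almost surely.
\end{proposition}

\begin{proof}
By \eqref{global} and \eqref{expo} with $\alpha$ small, $E$ is bounded and $D$ is integrable on each $[\tau,\tau')$. The solution is continuous in distributions, hence weakly continuous in $L^2\times H^1$.

The velocity solves the Stokes system with force $-v\cdot\nabla v-\ten\cdot\nabla u\in L^2_tL^1_x$. If $h\in L^2$ has mean zero and Littlewood--Paley blocks $h_k$, then $\|\exp(t\Delta)h\|_\infty\lesssim\sum_k2^k\exp(-c4^kt)\|h_k\|_2$. Therefore
\[
\int_0^\infty\|\exp(t\Delta)h\|_\infty^2\,dt\lesssim\sum_{k,l}2^{-|k-l|}\|h_k\|_2\|h_l\|_2\lesssim\|h\|_2^2 .
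\]
By duality, Duhamel's operator is bounded from $L^2_tL^1_x$ to $L^\infty_tL^2_x$. By density of smooth forces, its range lies in $C([0,T];L^2)$.
\end{proof}

\subsection{Local estimates}
For a weight $\phi\ge0$, let $c_\phi=(a,b)=\int\phi G/\int\phi$ and
\[
X_\phi=\tfrac12\int\phi\,|G-c_\phi|^2=\min_c\tfrac12\int\phi\,|G-c|^2 .
\]
This quantity is nondecreasing in $\phi$. The next result is also proved in Appendix \ref{s:app}.

\begin{proposition}\label{p:var}
Let $\phi$ be smooth and supported in a ball $B$ of radius $4r$, with $0\le\phi\le1$, $|\nabla\phi|\lesssim1/r$ and $\int\phi\gtrsim r^2$. Then
\begin{align*}
\Big|\dr(X_\phi)+\int\phi\DD\Big|&\lesssim\int|\nabla\phi|\Big(|G-c_\phi|\sqrt\DD+|G|^3+|c_\phi|^3+|P||v-b|\Big)+Q(B),\\
\qv(X_\phi)&\lesssim r^2Q(B)\Big(D+\int|\nabla\phi|^2|G-c_\phi|^2\Big).
\end{align*}
\end{proposition}

We shall work with the scales
\[
L_n=2^n,\qquad R_n=\exp(-L_n),\qquad\text{so that }R_{n+1}=R_n^2 .
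\]
Since $Q$ is only integrable, we introduce the increasing closed sets
\[
\KK_n=\{x:\ Q(B(x,\lambda))\le\lambda^{1/2}\text{ for all }\lambda\le R_n\}.
\]

\begin{lemma}\label{l:Pi}
For large $n$ there is a $2$-Lipschitz map $\Pi_n:\TT\to\TT$, locally constant outside $\KK_n$, with $|\Pi_nx-x|\lesssim R_n^{1/2}$.
\end{lemma}

\begin{proof}
By Vitali's lemma, $\TT\setminus\KK_n$ is covered by balls $B(x_k,5\lambda_k)$, where the $B(x_k,\lambda_k)$ are disjoint and $\lambda_k\le R_n^{1/2}Q(B(x_k,\lambda_k))$. The two coordinate projections $O_1,O_2$ of $\TT\setminus\KK_n$ are thus open sets of length at most $10C_\psi R_n^{1/2}$. Take $(\Pi_nx)_\alpha=(1-|O_\alpha|)^{-1}\int_0^{x_\alpha}\mathbf 1_{O_\alpha^c}$.
\end{proof}

\section{Estimates near a cluster of bubbles}\label{s:cluster}

In this section time is fixed, $(v,u)\in H^1\times H^2$ and $E\le E_*$. For small $R$ we put
\begin{equation}\label{scales}
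\eps=R^\delta,\qquad\rho=\eps^{10}R .
\end{equation}
The symbol $R^{a-}$ stands for $\eps^{-N}R^a$, where $N$ is an absolute integer independent of $\delta$. Finitely many such integers occur in the paper. We fix $\delta\in(0,1/100)$ so small that $R^{a-}\le\eps$ whenever $a\ge1/3$.

\subsection{Quantization of the relative energy}
Given $y\in\TT$, we write $X_r$ and $\tilde X_r$ for the quantities $X_\phi$ with weights
\[
\chi_r(\cdot-y)\qquad\text{and}\qquad(\chi_{2r}-\chi_{r/2})^2(\cdot-y).
\]
The second weight equals $1$ on the annulus $A_r$ centered at $y$. Suppose that for some $x_0$,
\begin{equation}\label{moment}
|x_0-y|\le\rho,\qquad\int_{B(x_0,R/2)}|x-x_0|^2\,\ee\lesssim\eps^{-2}R^4 .
\end{equation}
Cover $\mathcal C=B(x_0,R/3)\setminus B(x_0,\eps\rho)$ by $O(R^{0-})$ balls of radius $\eps\rho/8$, centered in $\mathcal C$. Their doubles have energy $O(R^{2-})$. By \eqref{epsreg} and the Sobolev inequalities,
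\begin{equation}\label{neck}
\|G\|_{L^2(\mathcal C)}\lesssim R^{1-},\qquad\|G\|_{L^4(\mathcal C)}^2+\operatorname{osc}_{\mathcal C}u\lesssim R^{1-}\sqrt D .
\end{equation}

\begin{proposition}\label{p:static}
Assume \eqref{moment} and $D\le\eps^{-1}$, with $R$ small enough. Put
\[
s^2=\int_{B(x_0,\rho/2)}|x-x_0|^2e,\qquad\theta^2=\eps+\DD(B(y,R)).
\]
There is $k\in\mathbb N$ such that $|e(B(x_0,R/2))-4\pi k|\lesssim R$ and
\[
|X_r-4\pi k|+\tilde X_r\lesssim r^2\theta^2+s^2/r^2\qquad\text{for }\eps^4R\le r\le\eps^2R .
\]
\end{proposition}

\begin{proof}
Take $x_0=0$ as the center of all balls. Write $\omega^2=r^2\theta^2+s^2/r^2$ and $L=\log(1/\eps)$. By Poincar\'e's inequality, $v$ contributes $O(r^2\theta^2)$ to $X_r$ and $\tilde X_r$, so we only consider $u$.

We shall use Hardy's inequality: if $g$ has mean zero on $B_\lambda\setminus B_{c\lambda}$, then
\begin{equation}\label{hardy}
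\|g\|_{L^2(B_\lambda)}\le C_c\big\||x|\nabla g\big\|_{L^2(B_\lambda)} .
\end{equation}
It follows from $\int g^2=-\int g\,x\cdot\nabla g$, valid for compactly supported $g$, by a cutoff and Poincar\'e's inequality on the annulus.

\step{Step 1: moments of $\nn$.} The energy in $B_{R/2}\setminus B_{R^{4/3}}$ is $O(R^{4/3-})$. By \eqref{mono} with $\lambda=R^{4/3}$,
\begin{equation}\label{mono2}
\Big|\int\phi\,\nn\Big|\lesssim R^{4/3-}\qquad\text{whenever }\mathbf 1_{B_{\eps\rho}}\le\phi\le\mathbf 1_{B_{R/2}} .
\end{equation}
By the pigeonhole principle, there is $\lambda\in[\eps\rho,\rho/8]$ with $\lambda^2e(A_\lambda)\lesssim s^2/L$. For any constant $c$,
\[
\int\chi_\lambda x_\alpha\nn=\int\chi_\lambda x_\alpha\ten-\int_{A_\lambda}\Delta(\chi_\lambda x_\alpha)(u-c).
\]
Poincar\'e's inequality shows that this is $O(\rho^2\theta+sL^{-1/2})$. Finally, $\int\chi_\lambda|x|^2|\nn|\lesssim R^{4-}$. Let $w=-\Gamma*(\chi_\lambda\nn)$. Expanding the kernel to second order, we obtain
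\begin{equation}\label{dipole}
|\nabla w(x)|\lesssim\theta+sL^{-1/2}|x|^{-2}\qquad\text{for }|x|\ge\rho/2 .
\end{equation}

\step{Step 2: affine approximation.} The function $U=u-w$ solves $\Delta U=\ten-(1-\chi_\lambda)\nn$. By \eqref{neck}, $\|\Delta U\|_{L^2(B_{R/3})}\lesssim\theta$. By \eqref{moment} and \eqref{dipole}, $\|\nabla U\|_{L^2(A_{R/6})}\lesssim\eps^{-1}R$. Split $U$ on $B_{R/3}$ into a function with zero boundary values and a harmonic function. This gives
\[
\|\nabla^2U\|_{L^2(B_{5r})}\lesssim\theta+\eps^{-1}r/R\lesssim\theta .
\]
Hence $\|\nabla U-a'\|_{L^2(B_{5r})}\lesssim r\theta$ for some constant matrix $a'$. On $A=B_{5r}\setminus B_{r/4}$, \eqref{dipole} gives $\|\nabla u-a'\|_{L^2(A)}\lesssim\omega$. This proves the bound on $\tilde X_r$.

Let $\phi=\chi_r(\cdot-y)$ and let $a$ be the $\phi$-mean of $\nabla u$. Integration by parts and Poincar\'e's inequality on $A$ give $|a-a'|\lesssim\omega/r$. In the same way, $|a|\lesssim r^{-1}\|\nabla u\|_{L^2(A)}\lesssim\eps^{-9}$, so that $\rho^2|a|\lesssim r^2\theta$. Put $f=u-\bar u-x\cdot a$, where $\bar u$ is the mean of $u$ on $A$. We claim that
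\begin{equation}\label{affine}
\|\nabla f\|_{L^2(A)}\lesssim\omega,\qquad\|f\|_{L^2(B_{5r})}+\big\||x|\nabla f\big\|_{L^2(B_{5r})}\lesssim r\omega .
\end{equation}
The first bound has just been proved. The ball $B_{\rho/2}$ contributes $O(s^2+\rho^4|a|^2)$ to $\int|x|^2|\nabla f|^2$. By \eqref{dipole}, the rest of $B_{5r}$ contributes $O\big(r^2\omega^2+s^2L^{-1}\log(r/\rho)\big)=O(r^2\omega^2)$. The bound on $f$ follows from \eqref{hardy}.

\step{Step 3: a Pohozaev identity.} Test $\Delta f=\ten-\nn$ with $-\phi\,(f-x\cdot\nabla f)$. Since $f-x\cdot\nabla f=u-\bar u-x\cdot\nabla u$, we have
\[
\nn\cdot(f-x\cdot\nabla f)=|\nabla u|^2(1-u\cdot\bar u).
\]
Moreover $\Delta f\cdot(x\cdot\nabla f)=\dv(S_fx)$, where $S_f=\nabla f\odot\nabla f-\frac12|\nabla f|^2\mathrm{Id}$. By \eqref{affine}, the terms containing $\nabla\phi$ or $\ten$ are $O(\omega^2)$. Thus
\[
\tfrac12\int\phi\,|\nabla u-a|^2=\int\phi\,e\,(1-u\cdot\bar u)+O(\omega^2).
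\]

\step{Step 4: conclusion.} Let $p$ be a value of $u$ on $\mathcal C$. By \eqref{neck} and \eqref{mono2}, replacing $\bar u$ by $p$ costs $O(R^{7/3-})=O(\omega^2)$. By \eqref{neck} and by \eqref{hardy} on $B_{\rho/2}$,
\[
I:=\int_{B_{5r}}|u-p|^3\lesssim s^2+R^{5-}.
\]
The set $\{|u-p|^2>\alpha\}\cap B_{5r}$ has measure at most $\alpha^{-3/2}I$. Integrating the square root over $0<\alpha<4$, we see that $|u-p|^2$ has norm $O(\sqrt I)$ in $L^{2,1}(B_{5r})$. On the other hand, $\|S\|_{L^{2,\infty}(B_{R/4})}\lesssim\theta$ by \eqref{hopf}. The error in Proposition \ref{p:quant} is therefore $\mathcal E\lesssim\theta\sqrt I+R^{3-}\lesssim\omega^2$.

This proves the bound on $X_r$. Since $\omega^2\lesssim R^{2-}$, \eqref{moment} and \eqref{mono2} give $|e(B_{R/2})-4\pi k|\lesssim R$. In particular, $k$ does not depend on $r$.
\end{proof}

\subsection{Existence of a good scale}
The next lemma rests on the decay of energy along necks, in the spirit of \cite{QT}.

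\begin{lemma}\label{l:scale}
There is an integer $p_*=p_*(E_*)$ with the following property. If $j$ is large, $D\le1/R_{j-p_*}$ and $z\in\TT$, then there is an integer $i\in[j-p_*,j-2]$ such that
\[
\int_{B(z,4\lambda)}|x-z|^2\,\ee\le R_i^{-\delta}\lambda^4\qquad\text{for }R_i^2\le\lambda\le R_i .
\]
\end{lemma}

\begin{proof}
Take $z=0$ and $\beta=1-\delta/10$, and fix an integer $c$ with $2^{-c}\le\delta/10$. Let $\eta_1>0$ be small. If $p_*$ is large, one of the disjoint annuli $B_{R_{i-c}}\setminus B_{R_{i+c}}$, with $i=j-c,j-3c,\dots$ and $i-c\ge j-p_*$, has energy at most $\eta_1$. Call its radii $R_-<R_+$. Then $D\le1/R_+$, so $R_+^2D\le\eta_1$ for large $j$.

Let $\omega$ be the product of $\min\{(R_+/|x|)^\beta,(|x|/R_-)^\beta\}$ and $\chi_{R_+/4}-\chi_{2R_-}$. Let $\bar u(|x|)$ be the circular mean of $u$, and $f=u-\bar u$. By \eqref{epsreg}, $|f|\le C\sqrt{\eta_1}$ on the support of $\omega$. Testing $\Delta u=\ten-\nn$ with $\omega^2f$ gives
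\[
\|\nabla(\omega f)\|_2^2-\|f\nabla\omega\|_2^2=\int\omega^2f\cdot(\nn-\ten).
\]
Wirtinger's inequality on circles gives
\[
\big\|\omega f/|x|\big\|_2\le\|\nabla(\omega f)\|_2,\qquad\|f\nabla\omega\|_2^2\le\beta^2\|\nabla(\omega f)\|_2^2+C .
\]
Since $\beta<1$ and $\||x|\omega\ten\|_2\le1$, we obtain $\|\omega\nabla f\|_2^2\le C_\beta(1+\sqrt{\eta_1}\|\omega\nabla u\|_2^2)$.

For the radial part, \eqref{current} gives
\[
2\pi\lambda\,\bar u'(\lambda)=\Big(\int_{B_\lambda}u\times\ten\Big)\times\bar u(\lambda)+\int_{\partial B_\lambda}(u\times\partial_ru)\times f .
\]
As $\|\omega\|_2\le C_\beta R_+$, the quantity $\|\omega\nabla\bar u\|_2^2$ obeys the same bound. For $\eta_1$ small we conclude that $\|\omega\nabla u\|_2\le C_\beta$.

Together with $\int_{B_{4\lambda}}|v|^2\lesssim\lambda^{2\beta}D$, this yields
\[
\int_{B_{4\lambda}}|x|^2\ee\lesssim\lambda^{2+2\beta}R_+^{-2}+R_-^{2\beta}.
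\]
Since $R_+\ge R_i^{\delta/10}$, $R_-\le R_i^{10/\delta}$ and $\lambda\ge R_i^2$, the right side is $O(R_i^{-3\delta/5}\lambda^4)$.
\end{proof}

\section{Bootstrap}\label{s:boot}

The speed at which the energy is transported on $\KK_n$ is measured by
\[
V_n=\Big(D+\int_{\KK_n}|v|^2e\Big)^{1/2}.
\]

\begin{theorem}\label{t:flux}
Almost surely, $\int_\tau^{\tau'}V_n\,dt<\infty$ for every $n$.
\end{theorem}

Fix $E_*$ and an integer $k_*$, and let
\[
\sigma=\tau'\wedge\inf\Big\{t\ge\tau:\ E(t)+\int_\tau^tD\ge E_*\ \text{ or }\ \sup_x\int_{B(x,R_{k_*})}e(t)\ge\eta_0\Big\}.
\]
In this section $\E\int$ means $\E\int_\tau^\sigma dt$, and $\|g\|_*=(\E\int g^2)^{1/2}$. Fix an integer $q$ with $\delta\,2^{q-p_*}\ge16$. We measure the dissipation near small bubbles by
\[
\dd_{j,n}=\mathbf 1_{\{D\le1/R_n\}}\sup\big\{\DD(B(x,R_j)):\ x\in\KK_n,\ e(B(x,R_j))\ge\eta_0\big\},
\]
where $\sup\emptyset=0$. This is nondecreasing in $n$. For an integer $n_0$ to be chosen, set
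\[
\HH_n=\sum_{j\ge n+q}\sqrt{L_j\dd_{j,n}},\qquad\NN=\sup_{n\ge n_0}L_n^{-3/8}\|\HH_n\|_* .
\]
On $[\tau,\sigma)$ we have $\dd_{j,n}\le D$, and $\dd_{j,n}=0$ for $j\ge k_*$. Hence $\NN<\infty$. \emph{No constant below depends on $k_*$ or $n_0$.}

\subsection{Estimates of the velocity}
Let $v_\lambda(x)$ be the mean of $v$ on $B(x,\lambda)$. If $B(x',\lambda')\subset B(x,\lambda)$ and $\lambda'\le\lambda/2$, then Trudinger's inequality gives
\begin{equation}\label{trud}
|v_{\lambda'}(x')-v_\lambda(x)|^2\lesssim\log(\lambda/\lambda')\,\DD(B(x,\lambda)),\qquad|v_{R_n}|^2\lesssim L_nD .
\end{equation}

\begin{lemma}\label{l:vel}
If $D\le1/R_n$, then
\begin{equation}\label{vel1}
\int_{\KK_n}|v-v_{R_{n+q+1}}|^2e\lesssim D+\HH_n^2 .
\end{equation}
Moreover, for $n\ge n_0$,
\begin{equation}\label{vel2}
\E\int V_nD^{1/4}\lesssim(1+\NN)L_n^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Partition $\KK_n$ into sets $F_l$, according to the least $l\ge n+q$ for which $e(B(x,R_l))<\eta_0$. On $F_l$, \eqref{trud} gives
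\[
|v_{R_{l+1}}-v_{R_{n+q+1}}|\le\sum_{j=n+q}^{l-1}|v_{R_{j+2}}-v_{R_{j+1}}|\lesssim\HH_n .
\]
By \eqref{epsreg} and a covering argument, $\int_{F_l}e^2\lesssim D+R_l^{-2}\lesssim R_l^{-2}$. Also $\|v-v_\lambda\|_4^2\lesssim\lambda D$. Hence $\int_{F_l}|v-v_{R_{l+1}}|^2e\lesssim R_lD$, and summing over $l$ proves \eqref{vel1}.

At an arbitrary time, let $l\ge n$ be the least integer with $D\le1/R_l$. Then $V_n\le V_l\lesssim\sqrt{L_lD}+\HH_l$. If $l>n$, then $D>1/R_{l-1}$ and $L_l\le2\log D$. In all cases,
\[
V_nD^{1/4}\lesssim L_n^{1/2}D+\sqrt D\Big(\HH_n+\sum_{l>n}R_{l-1}^{1/4}\HH_l\Big).
\]
Now \eqref{vel2} follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Decay of the dissipation}

\begin{proposition}\label{p:decay}
If $n_0$ is large enough, $n\ge n_0$ and $n+q\le j\le L_n/2$, then
\[
L_j\,\E\int\dd_{j,n}\lesssim(1+\NN)^2L_n^{5/8}L_j^{-1/8}.
\]
\end{proposition}

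\begin{proof}
Put $\Lambda=1/R_n$. For an integer $i\in[j-p_*,j-2]$, let $R=R_i$, let $\eps,\rho$ be given by \eqref{scales}, and let $\Pi=\Pi_{i+3}$. Our choices ensure that
\[
L_j^2\le\Lambda,\qquad\Lambda^{16}=1/R_{n+4}\le\eps^{-1},\qquad|\Pi x-x|\lesssim R^4 .
\]
Let $\mathcal Y_i$ be a maximal $\rho/20$-separated subset of $\KK_n$. Let $y\in\mathcal Y_i$, and let $r\in[\eps^3R,\eps^2R]$ be a power of $2$. The number of such $r$ is comparable to $L_j$. All these objects are deterministic. We take $y$ as the origin, and note that $Q(B_{3R})\lesssim R^{1/2}$. We also put
\[
V=\Big(D+\int_{B_{3R}\cap\KK_{i+3}}|v|^2e\Big)^{1/2}\le V_{i+3}.
\]

\step{Step 1: mass and size of a cluster.} For $\lambda\in\{\rho,R\}$, define
\begin{align*}
m&=\int\chi_{\rho/10}(\Pi x)\,\ee(x)\,dx,\\
s_\lambda^2&=\tfrac12\iint\chi_\lambda^2(\Pi x)\chi_\lambda^2(\Pi x')\,|\Pi x-\Pi x'|^2\,\ee(x)\ee(x')\,dx\,dx'.
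\end{align*}
We claim that
\begin{equation}\label{sizes}
\begin{aligned}
|\dr(m)|&\lesssim\rho^{-1}(D+V),&\qquad\qv(m)&\lesssim R^{1/2},\\
|\dr(s_\lambda^2)|&\lesssim\eps^{-1}\lambda^2D+s_\lambda V,&\qv(s_\lambda^2)&\lesssim\lambda^2s_\lambda^2R^{1/2}.
\end{aligned}
\end{equation}
The first line follows from Proposition \ref{p:ito} and \eqref{press}, since $\nabla\Pi=0$ outside $\KK_{i+3}$.

For the second line, expand the square: $s_\lambda^2$ is a quadratic polynomial in finitely many local energies. Up to an It\^o correction $O(\lambda^2)$, its differential is thus given by Proposition \ref{p:ito} with the frozen weight
\[
\zeta(x)=\chi_\lambda^2(\Pi x)\int\chi_\lambda^2(\Pi x')|\Pi x-\Pi x'|^2\ee(x')\,dx' .
\]
We have $\zeta\lesssim\lambda^2$ and $\int\zeta\ee=2s_\lambda^2$. Also, $\sqrt\zeta$ is the composition of $\Pi$ with an $O(1)$-Lipschitz function, so $|\nabla\zeta|\lesssim\sqrt\zeta\,\mathbf 1_{\KK_{i+3}}$. By \eqref{press} with $\kappa=\delta/2$, the part $Sv+Pv$ of $\mathbf J$ contributes $O(\eps^{-1}\lambda^2D)$. The rest of $\mathbf J$ contributes $O(s_\lambda V)$, by the Cauchy--Schwarz inequality. This proves \eqref{sizes}.

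We say that $y$ is \emph{active} at a given time if
\[
m\ge\eta_0/2\qquad\text{and}\qquad s_R^2\le2\eps^{-2}R^4 .
\]
At any time, only $O(1)$ points of $\mathcal Y_i$ are active. If $y$ is active, put $x_0=m^{-1}\int\chi_{\rho/10}(\Pi x)\,\Pi x\,\ee\,dx$. Then $|x_0|\le\rho/5$, and Jensen's inequality gives
\[
\int_{B(x_0,\lambda/2)}|x-x_0|^2\ee\lesssim s_\lambda^2+R^8,\qquad\lambda\in\{\rho,R\}.
\]
So \eqref{moment} and \eqref{neck} hold. If in addition $D\le\Lambda^{16}$, then Proposition \ref{p:static} gives $k\in\mathbb N$ and a constant $C_1$ such that
\begin{equation}\label{static}
|X_{r'}-4\pi k|+\tilde X_{r'}\le C_1\big(r'^2\theta^2+s_\rho^2/r'^2\big),\qquad\eps^4R\le r'\le\eps^2R,
\end{equation}
where $\theta^2=\eps+\DD(B_R)$. In that case the kinetic part of $m$ is $O(\rho\sqrt D)$, which is small. Hence $k\ge1$, and $e(B_R)\ge\eta_0$.

\step{Step 2: evolution of the relative energies.} Suppose that $y$ is active, with no restriction on $D$. We claim that
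\begin{equation}\label{driftX}
\begin{gathered}
\Big|\dr(X_r)+\int\chi_r\DD\Big|\lesssim r^{-1}\sqrt{\tilde X_r\,\DD(A_r)}+\eps D,\\
|\dr(\tilde X_r)|\lesssim D+r^{-1}\sqrt{\tilde X_rD},\qquad\qv(X_r)+\qv(\tilde X_r)\lesssim R^{5/2-}D .
\end{gathered}
\end{equation}
We estimate the terms of Proposition \ref{p:var}. For any constant $c=(a',b')$,
\[
|c_{\chi_r}-c|\lesssim r^{-1}\|G-c\|_{L^2(A_r)} .
\]
For $\nabla u$, this follows by integration by parts and Poincar\'e's inequality. For $v$, it follows from $\int\chi_r(v-b')=-\int x\,(v-b')\cdot\nabla\chi_r$. Consequently, both weights satisfy
\[
|c_\phi|\lesssim R^{0-},\qquad\int|\nabla\phi|^2|G-c_\phi|^2\lesssim r^{-2}\tilde X_r\lesssim R^{0-}.
\]
By \eqref{neck}, the cubic terms are $O(R^{1-}\sqrt D)$.

For the pressure, split $\Sigma$ according to the sets $B(x_0,\eps\rho)$, $\mathcal C$ and $\TT\setminus B(x_0,R/3)$. Use the kernel bound $C|x|^{-2}$ and \eqref{press} on the first and third sets. Use the $L^2$ bound and \eqref{neck} on the second. We obtain
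\[
\|P\|_{L^2(B_{4r}\setminus B_{r/2})}\lesssim\big(\rho/r+R^{1-}+r/R\big)\sqrt D\lesssim\eps\sqrt D .
\]
Since $\|v-b\|_{L^2(B_{4r})}\lesssim r\sqrt D$, the pressure term is $O(\eps D)$. This proves \eqref{driftX}.

\step{Step 3: a Lyapunov function.} Set
\[
Z=X_r-(C_1+1)s_\rho^2/r^2,\qquad Y=\tilde X_r+s_\rho^2/r^2 .
\]
Choose a smooth $f$ with $f(0)=0$, whose derivative is $4\pi$-periodic, takes values in $[0,1]$, and satisfies
\[
f'=1\ \text{ on }[-\eps r^2,\Lambda^2r^2],\qquad f'=0\ \text{ outside }4\pi\mathbb Z+[-2\eps r^2,2\Lambda^2r^2],
\]
with $|f''|\lesssim1/(\eps r^2)$. Since $Z=O(1)$, we have $|f(Z)|\lesssim\Lambda^2r^2$. Let $\vartheta:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Define
\[
\mathcal F=\Theta f(Z),\qquad\Theta=\vartheta\Big(\frac Y{\Lambda^6r^2}\Big)\,\vartheta\Big(\frac{s_R^2}{\eps^{-2}R^4}\Big)\Big(1-\vartheta\Big(\frac{2m}{\eta_0}\Big)\Big).
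\]

We apply It\^o's formula. All terms vanish unless $y$ is active and $Y\le2\Lambda^6r^2$, which we now assume. By \eqref{sizes} and \eqref{driftX},
\[
\dr(Z)\le-\int\chi_r\DD+C\mathcal R+C\eps D,\qquad|\dr(Y)|\lesssim D+\Lambda^3V,
\]
where
\[
\mathcal R:=r^{-1}\sqrt{\tilde X_r\,\DD(A_r)}+r^{-2}s_\rho V\lesssim\Lambda^3V .
\]
The first-order terms coming from the three factors of $\Theta$ are bounded, up to constants, by
\[
\Lambda^{-4}(D+\Lambda^3V),\qquad\Lambda^2\eps^5(D+V),\qquad R^{1-}(D+V).
\]
For the second-order terms, view $\mathcal F/r^2$ as a function of $Z/r^2$, $Y/r^2$, $s_R^2/R^4$ and $m$. Its second derivatives are $O(\eps^{-1})$, and each of these four processes has $\qv\lesssim R^{-3/2-}D$. The second-order terms in $\dr(\mathcal F)$ are thus $O(R^{1/2-}D)$. Altogether, at all times,
\begin{equation}\label{lyap}
\Theta f'(Z)\int\chi_r\DD\le-\dr(\mathcal F)+C\,\Theta f'(Z)\,\mathcal R+C\Lambda^{-1}(D+V)\mathbf 1_{\{y\text{ active}\}} .
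\end{equation}

\step{Step 4: summation of the errors.} If $D>\Lambda^{16}$, then $\Theta\mathcal R\lesssim\Lambda^{-1}VD^{1/4}$.

Suppose now that $D\le\Lambda^{16}$ and $\Theta f'(Z)\ne0$. By \eqref{static}, $|Z-4\pi k|<1$. The support of $f'$ then forces $Z-4\pi k\ge-2\eps r^2$. But \eqref{static} also gives $Z-4\pi k\le C_1r^2\theta^2-s_\rho^2/r^2$. Therefore
\[
s_\rho\lesssim r^2\theta\qquad\text{and}\qquad\tilde X_r\lesssim r^2\theta^2 .
\]
The quantities $s_\rho$, $\theta$ and $V$ do not depend on $r$. So the sum of $s_\rho/r^2$ over those $r$ with $s_\rho\lesssim r^2\theta$ is geometric, and is $O(\theta)$. The annuli $A_r$ are disjoint, so $\sum_r\sqrt{\DD(A_r)}\lesssim L_j^{1/2}\theta$. Hence
\[
\sum_r\Theta f'(Z)\,\mathcal R\lesssim L_j^{1/2}\theta^2+\theta V .
\]

Put $\mathcal W=\sqrt{L_nD}+\HH_{n+4}$. We have $y\in\KK_{n+4}$, $D\le1/R_{n+4}$ and $e(B_R)\ge\eta_0$. Thus $\DD(B_{R_l})\le\dd_{l,n+4}$ for $l\le i$. Bounding the terms with $l<n+4+q$ by $C\sqrt{L_nD}$, we get
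\[
\sum_{l=n}^i\sqrt{L_l\,\DD(B_{R_l})}\lesssim\mathcal W .
\]
In particular, $L_j^{1/2}\theta\lesssim\mathcal W$. Next apply \eqref{trud} along the chain
\[
B_{R_n}\supset B_{R_{n+1}}\supset\dots\supset B_{R_{i-1}}\supset B(x,R_{i+q+4}),\qquad x\in B_{3R}.
\]
It shows that $|v_{R_{i+q+4}}|\lesssim\mathcal W$ on $B_{3R}$. By \eqref{vel1} with index $i+3$, we obtain $V\lesssim\mathcal W+\HH_{i+3}$.

Combining the two cases, we have at all times
\begin{equation}\label{errors}
\sum_{y,r}\Theta f'(Z)\,\mathcal R\lesssim L_j^{-1/2}\,\mathcal W(\mathcal W+\HH_{i+3})+L_j\Lambda^{-1}V_{i+3}D^{1/4}.
\end{equation}

\step{Step 5: lower bound.} We claim that
\begin{equation}\label{lower}
L_j\,\dd_{j,n}\lesssim\sum_{i,y,r}\Theta f'(Z)\int\chi_r(\cdot-y)\,\DD .
\end{equation}
Suppose that $D\le\Lambda$, $z\in\KK_n$ and $e(B(z,R_j))\ge\eta_0$. Let $i$ be given by Lemma \ref{l:scale}, and choose $y\in\mathcal Y_i$ within distance $\rho/20$ of $z$. As $R_j\le R^4$, we have $m\ge\eta_0$. The lemma gives $s_\lambda^2\lesssim\eps^{-1}\lambda^4$ for $\lambda\in\{\rho,R\}$. So $y$ is active, and the last two factors of $\Theta$ equal $1$.

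For each $r$, \eqref{static} gives $Y\lesssim\Lambda r^2$ and $Z-4\pi k\le C\Lambda r^2$. For a lower bound on $Z$, use $X_r\ge X_{r'}$ and \eqref{static} with $r'=\eps^4R\le\eps r$. This gives
\[
Z-4\pi k\ge-C\eps^2\Lambda r^2\ge-\eps r^2 .
\]
Hence $\Theta f'(Z)=1$ for every $r$. Since $\chi_r(\cdot-y)=1$ on $B(z,R_j)$, this proves \eqref{lower}.

\step{Step 6: conclusion.} Sum \eqref{lyap} over $i,y,r$, integrate over $[\tau,\sigma)$, and take expectations. The martingale parts have bounded quadratic variation, and $\sum|\mathcal F|\lesssim\Lambda^{-1}$ at all times. By \eqref{errors}, \eqref{lower} and \eqref{vel2},
\[
L_j\,\E\int\dd_{j,n}\lesssim L_j^{-1/2}\|\mathcal W\|_*\big(\|\mathcal W\|_*+\NN L_j^{3/8}\big)+(1+\NN)L_j^{3/2}\Lambda^{-1}.
\]
It remains to use $\|\mathcal W\|_*\lesssim(1+\NN)L_n^{1/2}$, $L_n^{1/2}\le L_n^{1/8}L_j^{3/8}$ and $\Lambda\ge L_j^2$.
\end{proof}

\subsection{Proof of Theorem \ref{t:flux}}
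Let $n\ge n_0$ and $j\ge n+q$. Let $n'\ge n$ be the least integer with $L_{n'}\ge2j$. Then $L_{n'}\le L_n+4j$, and $n'+q\le j$ if $n_0$ is large. Since $\dd_{j,n}\le\dd_{j,n'}$, Proposition \ref{p:decay} gives
\[
\|\HH_n\|_*\lesssim(1+\NN)\sum_{j\ge n}(L_n+4j)^{5/16}L_j^{-1/16}\lesssim(1+\NN)L_n^{1/4}.
\]
Thus $\NN\le CL_{n_0}^{-1/8}(1+\NN)$. As $\NN$ is finite, we obtain $\NN\le1$ for some $n_0$ independent of $k_*$. By \eqref{vel2}, $\E\int_\tau^\sigma V_n\,dt\lesssim L_n^{1/2}$ for $n\ge n_0$.

Now let $k_*\to\infty$. Since $u$ is continuous in $H^1$ on $[\tau,\tau')$, the time $\sigma$ increases to $\tau'$ on the event $\{\sup_tE+\int_0^TD<E_*\}$. By monotone convergence, $\int_\tau^{\tau'}V_n\,dt<\infty$ a.s.\ on this event for $n\ge n_0$, and hence for all $n$. By Proposition \ref{p:global}, these events exhaust a set of full probability as $E_*\to\infty$.\qed

\section{Convergence of the energy measures}\label{s:conv}

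\subsection{Existence of the limit}

\begin{proposition}\label{p:limit}
Almost surely on $\{\tau<\tau'\}$, the measures $e(t)\,dx$ converge weakly as $t\uparrow\tau'$.
\end{proposition}

\begin{proof}
Let $\zeta$ be smooth, and apply Proposition \ref{p:ito} to $\zeta\circ\Pi_n$. By \eqref{press}, the drift is bounded pathwise by a multiple of $D+V_n$, which is integrable by Theorem \ref{t:flux}. The martingale part has finite quadratic variation up to $\tau'$. Hence $\int(\zeta\circ\Pi_n)\,\ee(t)$ converges a.s.\ as $t\uparrow\tau'$.

This holds simultaneously for all large $n$ and all $\zeta$ in a countable dense set. Since $\zeta\circ\Pi_n\to\zeta$ uniformly and $E$ is bounded, $\ee(t)\,dx$ converges. The kinetic part converges by Proposition \ref{p:global}.
\end{proof}

\subsection{End of the proof of Theorem \ref{t:main}}

\step{Step 1: low frequencies converge.} By $W^{1,4/3}\subset H^{1/2}$, we have
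\[
\sum_l\|\psi_lu\|_{H^{1/2}}^2\le C(1+E).
\]
After stopping, Kolmogorov's criterion shows that $\int_0^\cdot u\times dW\in C^{1/3}([0,T];H^{1/2})$ a.s. We now fix a path with $\tau<\tau'$.

As $D$ is integrable, there are times $t_n\uparrow\tau'$ such that $u_n=u(t_n)\in H^2$ and $\lambda_n^2D(t_n)\to0$, where $\lambda_n=\sqrt{\tau'-t_n}$. By \eqref{ito}, $u(\tau')-u_n$ is the sum of three terms:
\begin{itemize}
\item $\int_{t_n}^{\tau'}(\ten-\sum_l\psi_l^2u)\,dt$, which is $o(\lambda_n)$ in $L^2$;
\item $-\int_{t_n}^{\tau'}v\cdot\nabla u\,dt$, which is $o(\lambda_n^{3/2})$ in $L^{4/3}\subset H^{-1/2}$, because $v\in L^4_{t,x}$;
\item the stochastic integral, which is $O(\lambda_n^{2/3})$ in $H^{1/2}$.
\end{itemize}
Let $\mathsf P_K$ be the Fourier projection on frequencies at most $K$. It follows that $\mathsf P_{K/\lambda_n}u_n\to u(\tau')$ in $H^1$ for each fixed $K\ge1$. Consequently $w_n=u_n-\mathsf P_{1/\lambda_n}u_n$ satisfies $\limsup_n\|w_n\|_2/\lambda_n\lesssim1/K$ for each $K$. That is, $\|w_n\|_2=o(\lambda_n)$.

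\step{Step 2: identification of the limit.} The set $\{x:e_n(B(x,\lambda_n))\ge\eta_0\}$ is covered by boundedly many balls of radius $2\lambda_n$. Pass to a subsequence and group these balls. The set is then contained in $\bigcup_iB(x_n^i,K\lambda_n)$, where $K$ is fixed, the index $i$ runs over a finite set, $x_n^i\to x^i$, and $|x_n^i-x_n^{i'}|/\lambda_n\to\infty$ for $i\neq i'$.

Put $\phi_n=1-\sum_i\chi_{K\lambda_n}(\cdot-x_n^i)$. By \eqref{epsreg} and Bernstein's inequality, $\|\phi_n\Delta w_n\|_2\lesssim1/\lambda_n$. Integrating by parts,
\[
\int\phi_n|\nabla w_n|^2\lesssim\|w_n\|_2/\lambda_n\to0 .
\]
So the $L^2$ norm of $\nabla u_n-\nabla u(\tau')$ outside $\bigcup_iB(x_n^i,2K\lambda_n)$ tends to $0$. Corollary \ref{c:quant} therefore applies to the balls $B(x_n^i,4K\lambda_n)$. Along a further subsequence,
\[
e(t_n)\,dx\rightharpoonup e(\tau')\,dx+4\pi\sum_ik_i\delta_{x^i},\qquad k_i\in\mathbb N .
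\]
By Proposition \ref{p:limit}, this is the limit of $e(t)\,dx$ as $t\uparrow\tau'$.

\step{Step 3: conclusion.} Let $\mathfrak S$ consist of the atoms of these limits at the times $\tau_1,\dots,\tau_J$, and let $4\pi k(t,x)$ be their masses. This set is finite. If $0<\tau_j<T$, the energy concentrates at $\tau_j$, so the limit has an atom. At all times other than the $\tau_j$, $u$ is continuous in $H^1$. With Proposition \ref{p:global}, this proves \ref{P1}.

Let $I$ and $B$ be as in \ref{P2}, and let $B'$ be a slightly larger ball with the same property. By \ref{P1} and right continuity, $t\mapsto\int_{B'}e(t)$ is continuous on $I$. With weak continuity, this gives $u\in C(I;H^1(B'))$. Small balls in $B'$ then have small energy uniformly on $I$, and \eqref{epsreg} completes the proof of \ref{P2}.

Property \ref{P3} follows from \eqref{global} on each interval and from \ref{P1} at the endpoints. If $C_\psi>0$, then \ref{P3} and \eqref{global} give
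\[
4\pi N(T)\le E(0)+C_\psi T+M(T)-\frac{4\pi^2}{C_\psi}\langle M\rangle(T),
\]
and \eqref{expo} yields \ref{P4}. If $C_\psi=0$, then $M=0$. Finally, $E$ is right continuous, so \ref{P5} follows from Proposition \ref{p:global} and Theorem \ref{t:uniq}.\qed

\appendix
\section{Computation of the It\^o differentials}\label{s:app}

On compact subintervals of $[\tau,\tau')$, we have $u\in C_tH^1\cap L^2_tH^2$, the drift in \eqref{ito} lies in $L^2_{t,x}$, and $\sum_l\|\psi_lu\|_{H^1}^2$ is integrable in time. The computations below are therefore justified by stopping and by mollification in space. If $(\mathbf f_k)$ is the standard basis of $\mathbb R^3$, then $\sum_k|z\times\mathbf f_k|^2=2|z|^2$.

\begin{proof}[Proof of Proposition \ref{p:ito}]
The trace term for $\int\zeta e$ is
\[
\sum_l\int\zeta|\nabla(\psi_lu)|^2=\int\zeta Q+\sum_l\int\zeta\psi_l^2|\nabla u|^2 .
\]
The last sum cancels the contribution of $-\sum_l\psi_l^2u$. The martingale part follows from $\partial_\alpha u\cdot\partial_\alpha(\psi_lu\times\mathbf f_k)=-\partial_\alpha\psi_l\,\jj_\alpha\cdot\mathbf f_k$. The remaining drift of $\int\zeta e$ is
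\[
-\int(\zeta\ten+\nabla\zeta\cdot\nabla u)\cdot(\ten-v\cdot\nabla u).
\]
Since $\dv S=\ten\cdot\nabla u$, the derivative of $\frac12\int\zeta|v|^2$ is
\[
-\int\zeta\big(|\nabla v|^2+\ten\cdot(v\cdot\nabla u)\big)+\int\partial_\alpha\zeta\,\big((\tfrac12|v|^2+P)v_\alpha-\partial_\alpha v\cdot v\big).
\]
Adding the two expressions gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:var}]
Let $\Phi=\int\phi$, so that $X_\phi=\int\phi\ee-\frac12\Phi|c_\phi|^2$. The part of $\dr(X_\phi)$ that does not involve the noise is
\begin{multline*}
-\int\phi\DD-\int\partial_\alpha\phi\,\Big[(\partial_\alpha u-a_\alpha)\cdot(\ten-v\cdot\nabla u)+\partial_\alpha v\cdot(v-b)\Big]\\
+\int\nabla\phi\cdot\Big[\tfrac12|v-b|^2v+P(v-b)-Sb\Big].
\end{multline*}
This has the stated form.

For a scalar function $g$, put $\mathcal L(g)=\Phi^{-1}\int\phi\nabla(gu)$. Then $\mathcal L(1)=a$, and $|\mathcal L(g)|\lesssim r^{-3}\|g\|_{L^1(B)}$ by integration by parts. The noise contributes to the drift the quantity
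\[
\int\phi Q+\Phi\sum_l\big[a\cdot\mathcal L(\psi_l^2)-|\mathcal L(\psi_l)|^2\big].
\]
The bracket is unchanged if a constant is added to $\psi_l$. We may thus replace $\psi_l$ by $\psi_l'$, its difference from its mean on $B$. Since $|a|\lesssim1/r$, Poincar\'e's inequality bounds the whole expression by $CQ(B)$.

The coefficient of the $k$-th component of $d\mathbf B_l$ is $\int\phi\,(\nabla u-a)\cdot\nabla(\psi_lu\times\mathbf f_k)$. It vanishes for constant $\psi_l$, and so it equals
\[
-\int\psi_l'\,\big(\phi\ten+\nabla\phi\cdot(\nabla u-a)\big)\cdot(u\times\mathbf f_k).
\]
The bound on $\qv(X_\phi)$ follows from the Cauchy--Schwarz and Poincar\'e inequalities.
\end{proof}

\end{document}
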